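# Governed Synthesis of Synchronised Products up to Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper settles the synthesis problem posed by Castellani, Mukund and Thiagarajan in 1999: given a finite global transition system, decide whether it is bisimilar to a synchronised product of possibly nondeterministic local systems. We solve the problem for every communication architecture. If the architecture is *hierarchical*, a simple condition on how its sessions overlap, the problem is decidable and every implementable specification has a finite implementation. This covers all architectures with two agents. For every other architecture the problem is undecidable, and some finite specification has only infinite implementations. Three agents with point-to-point communication suffice. The negative results use bisimulation governed by a global protocol: the protocol determines which local states can be observed together, and so imposes constraints on components that are yet to be constructed. As a usecase, we determine the communication graphs over which choreographies can be synthesised up to bisimilarity.

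## 1. Introduction

**Background.** A distributed protocol is often designed as one global transition system and then implemented by agents, each of which sees only its own actions. The synthesis problem asks whether such an implementation exists.

Castellani, Mukund and Thiagarajan [4] solved this problem when the implementation must be isomorphic to the specification. They also solved it up to bisimilarity when the implementation must be deterministic. The general case up to bisimilarity was left open [4, 8, 13]. So was the question of whether an implementable finite specification always has a finite implementation. We answer both.

**Synchronised products.** Each action belongs to a fixed group of agents, which we call a *session*. The action takes place when all members of the session offer it. Each member then picks a successor state on its own, without reading the states of its partners.

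**A two-server usecase.** A coordinator sends a request $u$ to Server$_1$ and a request $v$ to Server$_2$. The servers then perform a joint action $d$, after which they are committed either to accepting or to rejecting. Consider two local behaviours:

$$\mathit{Choose}=d.\mathsf{acc}+d.\mathsf{rej}\qquad\qquad \mathit{Follow}=d.(\mathsf{acc}+\mathsf{rej})$$

The specification asks the servers together to behave as $\mathit{Choose}$. We have

$$\mathit{Choose}\parallel\mathit{Follow}\ \sim\ \mathit{Follow}\parallel\mathit{Choose}\ \sim\ \mathit{Choose}.$$

If both servers follow, no commitment is made. If both choose, they may deadlock. So exactly one server must choose, and the specification does not say which. An implementation thus contains a hidden bit on which the servers must agree.

**Governing the servers.** Suppose requests are bits, Server$_1$ chooses exactly when $u=1$, and Server$_2$ chooses exactly when $v=0$. An unrestricted observer can tell this pair from the specification by sending different requests. An observer bound by the protocol "send the same request twice" cannot.

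This is the idea of the *globally governed bisimulation* of Kouzapas and Yoshida [10]. A global protocol, the *witness*, runs alongside the observed system and limits the observer. They use it to compare two given processes. We apply it to unknown processes. Each pair of requests permitted by the witness then becomes an equation between hidden bits.

**Changing the witness.** Now let requests be words, sent letter by letter. A finite witness can permit exactly those pairs $(u,v)$ that differ by at most one application of a rewriting rule. The hidden bit must then be an invariant of the rewriting system, and synthesis becomes as hard as the word problem.

This argument lets the servers synchronise behind the coordinator's back. It is harder when all communication passes through the coordinator, because the coordinator is also being synthesised and could make the choices itself. For that case we build a test in which private actions of the servers pin down the coordinator's behaviour without revealing the hidden bits.

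**Contributions and outline.** Our main result (Theorem 5.8) classifies all architectures. To our knowledge, neither undecidability nor decidability for two communicating agents was previously known for this model.

Section 2 defines the problem. Section 3 defines hierarchical architectures and identifies the obstructions to being hierarchical. Section 4 proves decidability. Section 5 introduces witnesses and proves undecidability. Section 6 applies the classification to choreographies, and Section 7 discusses related work. The appendix contains the proofs deferred from the text.

## 2. Synchronised Products

This section fixes the model, which is that of [4].

### 2.1 Transition systems and architectures

A *transition system* $T$ over a finite alphabet has a set of states, labelled transitions and one initial state. It may be infinite and nondeterministic. We write $I\cdot w$ for the set of states reached from a set $I$ by the word $w$, and $T(w)$ for the set reached from the initial state. The *ready set* of a state is the set of letters it enables.

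Strong bisimilarity is written $\sim$. Its approximants $\sim_k$ are defined as usual: $\sim_0$ relates all states, and $s\sim_{k+1}s'$ if every move of either state is matched by a move of the other with the same label and a $\sim_k$-related target. The *$k$-type* of a state is its $\sim_k$-class. Over an alphabet $\Sigma$ there are at most $N_k$ such types, where $N_0=1$ and $N_{k+1}=2^{|\Sigma|N_k}$.

**Definition 2.1 (Architecture and product).** An *architecture* is a family $\mathcal H$ of nonempty subsets, called *sessions*, of a finite set of agents. An *alphabet over* $\mathcal H$ is a finite set $\Sigma$ with a map $\mathrm{loc}:\Sigma\to\mathcal H$. The alphabet of agent $i$ is $\Sigma_i=\{a\mid i\in\mathrm{loc}(a)\}$.

Given systems $T_i$ over $\Sigma_i$, their *product* $\parallel_i T_i$ has tuples as states and starts in the tuple of initial states. It has a transition $(s_i)_i\xrightarrow{a}(s_i')_i$ when $s_i\xrightarrow{a}s_i'$ for every $i$ with $a\in\Sigma_i$, and $s_i'=s_i$ for every other $i$.

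We use the same product for any systems with given alphabets. It is associative and commutative up to isomorphism. A component is *neutral* if it has one state with a loop for each of its letters. We write $w{\upharpoonright}\Sigma_i$ for the projection of $w$ onto $\Sigma_i$.

### 2.2 The synthesis problem

**Definition 2.2 (Implementability).** A *specification over* $\mathcal H$ is a finite transition system $S$ over an alphabet over $\mathcal H$. It is *implementable* if $\parallel_iT_i\sim S$ for some systems $T_i$. It is *finitely implementable* if all $T_i$ can be chosen finite.

**Lemma 2.3 (Products).**

1. $(\prod_i I_i)\cdot w=\prod_i\big(I_i\cdot(w{\upharpoonright}\Sigma_i)\big)$.
2. If $s_i\sim_k s_i'$ for all $i$, then $(s_i)_i\sim_k(s_i')_i$.
3. If $I\neq\emptyset$ and all states of $I$ are bisimilar to $s$, then $I\cdot w$ and $\{s\}\cdot w$ meet the same bisimilarity classes.

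*Proof.* Parts 1 and 3 are by induction on $w$, and Part 2 is by induction on $k$. ∎

**Lemma 2.4 (Absorption).** If $\Sigma_i\subseteq\Sigma_j$ and $i\ne j$, then deleting agent $i$ affects neither implementability nor finite implementability.

*Proof.* To delete $i$, give $T_i\parallel T_j$ to agent $j$. To restore $i$, make it neutral. ∎

The next lemma is a standard tool for comparing a system with a finite one [9].

**Lemma 2.5 (Finite specifications).** Let $S$ have $n$ states. Suppose that the initial states of $P$ and $S$ have the same $n$-type, and that every reachable state of $P$ has the $n$-type of some state of $S$. Then $P\sim S$.

*Proof.* See Appendix A.1. ∎

## 3. Hierarchical Architectures

This section describes the boundary between the decidable and undecidable cases.

**Definition 3.1 (Hierarchical architecture).** An architecture is *hierarchical* if both of the following hold.

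- **(H1)** Every nonempty family of pairwise intersecting sessions has a common agent.
- **(H2)** There are no sessions $d_1,e_1,e_2,d_2$ such that consecutive ones intersect while $d_1\cap e_2=e_1\cap d_2=\emptyset$.

It is *laminar* if any two sessions are disjoint or nested.

Condition (H2) says that the intersection graph of the sessions has no induced path or cycle on four vertices. Such graphs were characterised by Wolk [17].

Laminar architectures are hierarchical. For (H1), pairwise intersecting sessions form a chain. For (H2), if $e_1\subseteq e_2$ then $d_1$ meets $e_2$, and the other inclusion is symmetric. In particular, every architecture with two agents is hierarchical.

**Definition 3.2 (Obstructions).** The following architectures are *obstructions*. Each has two distinguished *players*, numbered 1 and 2, and a *hub*.

- The **$m$-simplex**, for $m\ge3$, has sessions $e_1,\dots,e_m$ and agents $A_1,\dots,A_m$, where $A_j$ belongs to every session except $e_j$. Player 1 is $A_2$, player 2 is $A_1$, and the hub is $A_m$.
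- The **path** has sessions $d_1,e_1,e_2,d_2$ and three agents. Player $p$ belongs to $d_p$ and $e_p$. The hub belongs to $e_1$ and $e_2$.
- The **ring** is the path with a fourth agent, which belongs to $d_1$ and $d_2$.

In every obstruction, for $p=1,2$, the session $e_p$ contains the hub and player $p$, but not the other player.

**Proposition 3.3 (Structure).**

1. Every hierarchical architecture can be made laminar by absorbing agents.
2. Every other architecture has a subfamily of sessions that becomes an obstruction by absorbing agents.

*Proof.* See Appendix A.2. ∎

## 4. Finite Implementations

This section shrinks an arbitrary implementation over a laminar architecture to one of computable size.

Merging all local states of equal $n$-type is unsafe, since it may create global states that were not reachable before. Which local states occur together is governed by the histories of the sessions they share. We therefore normalise these histories first, from the largest session downwards, and merge local states only under the same normalised history.

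Fix a laminar $\mathcal H$, a specification $S$ with $n$ states, and an implementation $(T_i)_i$. Form a tree whose internal nodes are the sessions and the set of all agents, ordered by inclusion. Attach each agent as a leaf below the least node containing it. For an internal node $v$, let $\Sigma^v=\{a\mid v\subseteq\mathrm{loc}(a)\}$. If $v$ is the parent of agent $i$, then $\Sigma^v=\Sigma_i$.

**Definition 4.1 (Histories and configurations).** A *history* at an internal node $v$ is a word over $\Sigma^v$. A history at a leaf $i$ is a pair $(u,s)$ with $s\in T_i(u)$.

A history $x$ at a node other than the root determines a history $\rho(x)$ at its parent. At an internal node $\rho$ is projection, and at a leaf $\rho(u,s)=u$.

A *configuration* assigns a history $x_v$ to every node so that $\rho(x_v)=x_{\mathrm{parent}(v)}$ for all $v$ other than the root.

**Lemma 4.2 (Configurations are reachable).** The local states at the leaves of a configuration form a reachable state of $\parallel_iT_i$.

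*Proof.* Sibling subtrees share only letters seen by their parent, so their histories can be interleaved. See Appendix A.3. ∎

**Definition 4.3 (Profile).** The *profile* $\pi(u,s)$ of a leaf history is the $n$-type of $s$. The profile of a history $y$ at an internal node lists, for each child $v$, the set

$$\{\pi(x)\mid x\text{ is a history at }v\text{ and }\rho(x)=y\}.$$

The number of profiles at each node has a bound computable from $n$, $\Sigma$ and $\mathcal H$ alone.

**Theorem 4.4 (Finite implementations).** Over a hierarchical architecture, every implementable specification has an implementation whose size is bounded by a computable function of the specification and the architecture. Hence implementability and finite implementability coincide and are decidable.

*Proof.* By Proposition 3.3 and Lemma 2.4 we may assume that $\mathcal H$ is laminar. Appendix A.4 constructs the bounded implementation by keeping one history of each profile under each retained history of the parent. To decide the problem, enumerate all products within the bound and test each for bisimilarity with $S$. ∎

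## 5. Governed Synthesis

This section proves undecidability. We fix an obstruction until the final theorem.

### 5.1 Witnesses

We use governed bisimulation [10] in a form suited to plain transition systems. In this form it is also an instance of Larsen's parameterised bisimulation [11].

**Definition 5.1 (Governed bisimulation).** A *witness* is a finite deterministic system $E$ over some $\Delta\subseteq\Sigma$. It *permits* $a$ from $g$ to $g'$ if $g\xrightarrow{a}g'$, or if $a\notin\Delta$ and $g'=g$.

A *governed bisimulation* is a family of relations $\mathcal R_g$, indexed by the states of $E$, with the following property. If $s\,\mathcal R_g\,s'$ and $E$ permits $a$ from $g$ to $g'$, then every $a$-move of $s$ or $s'$ is matched by an $a$-move of the other, with targets related by $\mathcal R_{g'}$.

We write $P\sim_E Q$ if some governed bisimulation relates the initial states of $P$ and $Q$ at the initial state of $E$.

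**Lemma 5.2 (Internalising the witness).** Let $P$ be a product with $P\sim_EQ$, where $Q$ is finite, and suppose the hub's alphabet contains $\Delta$. Then $E\parallel Q$ is implementable. It is finitely implementable if the components of $P$ are finite.

*Proof.* The pairs $((g,s),(g,s'))$ with $s\,\mathcal R_g\,s'$ form a bisimulation between $E\parallel P$ and $E\parallel Q$. Absorb $E$ into the hub. ∎

### 5.2 Tests

A test compares the hidden bits of the two players. It must not reveal their common value when they agree, and no choice of components may circumvent it.

**Definition 5.3 (Test).** A *test* consists of an alphabet $\Theta$ over the obstruction, finite components $X_p^0,X_p^1$ for each player $p$, and a finite component $Z$ for the hub. Let $G(c,c')$ be the product of $X_1^c$, $X_2^{c'}$, $Z$ and neutral components for any other agents. We require:

- **(T1)** Every letter of $\Theta$ involves a player. Every letter initially enabled in $X_p^c$ also involves the hub or the other player.
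- **(T2)** $G(0,0)\sim G(1,1)$.
- **(T3)** There are maps $\kappa_1,\kappa_2$, each assigning a bit to a component with a set of its states, such that the following holds. Let $T_i$ be arbitrary components with nonempty sets of states $I_i$, and let $\delta\in\{0,1\}$. If every state in $\prod_iI_i$ is bisimilar to $G(0,\delta)$, then
$$\kappa_1(T_1,I_1)\oplus\kappa_2(T_2,I_2)=\delta.$$

Here $\oplus$ is addition modulo 2, and the indices 1 and 2 refer to the players.

**Proposition 5.4 (Existence of tests).** Every obstruction has a test.

*Proof.* For simplices we extend the example of §1; see Appendix B.1.

For the path and the ring, each player privately selects one of three questions, and the hub then picks two bits $x_1,x_2$. For a player with hidden bit $c$, the three questions reveal $x_1$, $x_2$ and $x_1\oplus x_2\oplus c$ respectively. The first two questions force the hub's behaviour, and the third compares the hidden bits. See Appendix B.2. ∎

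### 5.3 The reduction and its properties

An *instance of the word problem* consists of a finite alphabet $\Gamma$, a finite set $R\subseteq\Gamma^*\times\Gamma^*$, and words $w_0,w_1\in\Gamma^*$. Let $\equiv$ be the congruence generated by $R$. The instance is *derivable* if $w_0\equiv w_1$. It is *finitely refutable* if some morphism into a finite monoid identifies the two sides of every pair in $R$ and separates $w_0$ from $w_1$.

**Theorem 5.5 (Gurevich [6]; see also [7]).** No decidable set contains all finitely refutable instances and no derivable instance.

The theorem is usually stated for semigroups. Adjoining an identity gives the form above.

Fix a test and an instance. Let $\Delta$ consist of fresh letters $a^p$, for $a\in\Gamma\cup\{\#\}$ and $p\in\{1,2\}$, with $\mathrm{loc}(a^p)=e_p$. We write $u^p$ for the copy of a word $u$ sent to player $p$. The word $\mathrm{dup}(u)$ is obtained by replacing each letter $a$ of $u$ with $a^1a^2$.

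Let $M$ be the five-state deterministic system over $\Delta$ that allows a letter with superscript $p$ exactly when $\#^p$ has not yet occurred. After both markers it stops, in state $m_0$ if $\#^1$ came first and in state $m_1$ otherwise. Let $Q$ be obtained from $M$ by continuing with $G(0,\delta)$ at $m_\delta$. The system $Q$ does not depend on $R$, $w_0$ or $w_1$. These enter only through the witness.

**Definition 5.6 (The governed specification).** Define the regular languages

$$\begin{aligned}
L_0&=\{\mathrm{dup}(x)\,\alpha^1\beta^2\,\mathrm{dup}(y)\,\#^1\#^2\ \mid\ x,y\in\Gamma^*,\ (\alpha,\beta)\in R\cup\{(\varepsilon,\varepsilon)\}\},\\
L_1&=\{w_0^1\,w_1^2\,\#^2\#^1\}.
\end{aligned}$$

Let $E$ be a witness over $\Delta$ whose traces are the prefixes of words in $L_0\cup L_1$. The specification is $S=E\parallel Q$, over the alphabet $\Delta\cup\Theta$.

A word of $L_0$ sends $x\alpha y$ to player 1 and $x\beta y$ to player 2. The word of $L_1$ sends $w_0$ and $w_1$. Neither player sees the order of the markers. The specification is computable from the instance.

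**Theorem 5.7 (Soundness and completeness).**

1. $S$ is implementable if and only if the instance is not derivable.
2. $S$ is finitely implementable if and only if the instance is finitely refutable.

*Proof.* Call $\chi:\Gamma^*\to\{0,1\}$ *separating* if it is constant on $\equiv$-classes, $\chi(w_0)=0$ and $\chi(w_1)=1$. Such a map exists exactly when the instance is not derivable.

A separating map with $\chi^{-1}(1)$ regular exists exactly when the instance is finitely refutable. In one direction, take the syntactic morphism of $\chi^{-1}(1)$. In the other, let $\chi$ indicate the words with the same image as $w_1$. It therefore suffices to translate between separating maps and implementations, with regular maps corresponding to finite implementations.

*From a separating map to an implementation.* Define a product $P^\chi$ as follows.

- Player $p$ deterministically reads any word $u^p\#^p$ and continues as $X_p^{\chi(u)}$.
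- The hub runs $M$ and continues as $Z$ from both $m_0$ and $m_1$.
- Any other agents are neutral.

If $\chi$ is regular, all components can be taken finite.

By (T1), no letter of $\Theta$ is enabled before both markers have occurred. Until then, $P^\chi$ and $Q$ both follow $M$ deterministically. Suppose a trace of $E$ contains both markers and sends $u$ and $v$. Then it belongs to some $L_\delta$, and it leads $P^\chi$ to $G(\chi(u),\chi(v))$ and $Q$ to $G(0,\delta)$. If $\delta=0$, then $u\equiv v$, and these states are bisimilar by (T2). If $\delta=1$, both are $G(0,1)$.

Let $\mathcal R_g$ contain all bisimilar pairs, and all pairs reached in $P^\chi$ and $Q$ by a word over $\Delta$ that leads $E$ to $g$. By the previous paragraph this is a governed bisimulation. So $P^\chi\sim_EQ$, and Lemma 5.2 applies.

*From an implementation to a separating map.* Let $\parallel_iT_i\sim S$. Put

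$$\chi_p(u)=\kappa_p\big(T_p,\ T_p(u^p\#^p)\big),$$

where $\kappa_p$ ignores transitions outside $\Theta$.

Let $w\in L_\delta$ send $u$ and $v$. Then $S(w)$ is a single state, bisimilar to $G(0,\delta)$. By Lemma 2.3, the sets $I_i=T_i(w{\upharpoonright}\Sigma_i)$ satisfy the hypothesis of (T3). Hence $\chi_1(u)\oplus\chi_2(v)=\delta$.

The pair $(\varepsilon,\varepsilon)$ gives $\chi_1=\chi_2$. Each $(\alpha,\beta)\in R$ then gives $\chi_1(x\alpha y)=\chi_1(x\beta y)$ for all $x,y$. The word of $L_1$ gives $\chi_1(w_0)\ne\chi_1(w_1)$. So $\chi_1$ or its complement is separating. If $T_1$ is finite, then $\chi_1$ is regular by the subset construction. ∎

**Theorem 5.8 (Classification).** Let $\mathcal H$ be an architecture.

1. If $\mathcal H$ is hierarchical, then implementability and finite implementability over $\mathcal H$ coincide and are decidable.
2. Otherwise, no decidable set contains all finitely implementable specifications over $\mathcal H$ and no unimplementable one. In particular, both problems are undecidable. Moreover, some specification over $\mathcal H$ is implementable but not finitely implementable.

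*Proof.* Part 1 is Theorem 4.4. For Part 2, Proposition 3.3 and Lemma 2.4 let us assume that $\mathcal H$ is an obstruction. A decidable set as described would contradict Theorems 5.5 and 5.7.

For the last claim, take $\Gamma=\{l,r\}$, $R=\{(lr,\varepsilon)\}$, $w_0=\varepsilon$ and $w_1=rl$. This instance is not derivable: the maps $r(k)=k+1$ and $l(k)=\max(k-1,0)$ on $\mathbb N$ satisfy $l\circ r=\mathrm{id}\ne r\circ l$. It is not finitely refutable either, because $lr=1$ implies $rl=1$ in every finite monoid. Now apply Theorem 5.7. ∎

Consequently, over a non-hierarchical architecture, no computable function bounds the size of the smallest finite implementation when one exists.

## 6. Usecase: Point-to-Point Choreographies

In a point-to-point choreography every action involves a sender and a receiver. The sessions are then the edges of a communication graph.

### 6.1 A coordinator and two servers

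The system of §1 has a triangle as its communication graph, which is the 3-simplex. Synthesis up to bisimilarity is therefore undecidable for three participants, even without private actions.

The last instance in the proof of Theorem 5.8 has a concrete reading. Treat $l$ and $r$ as opening and closing brackets. The coordinator sends both servers the same word, except that it may omit one adjacent pair $lr$ from the second copy. Exactly one server must then choose. On the exceptional pair of requests $(\varepsilon,rl)$, neither may choose.

One implementation lets Server$_2$ choose on well-bracketed words and Server$_1$ on all other words. The specification is finite, but no finite-state servers implement it.

### 6.2 Arbitrary communication graphs

**Corollary 6.1.** Fix a communication graph.

1. Without private actions, synthesis is decidable exactly when the graph is a forest containing no path of four edges.
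2. If every agent may also have private actions, synthesis is decidable exactly when no agent has two neighbours.

*Proof.* For Part 1, pairwise intersecting edges lack a common endpoint exactly when they form a triangle. Four edges violate (H2) exactly when they form a path or a cycle of length four. Every longer cycle contains a path of four edges.

For Part 2, if no agent has two neighbours, the architecture is laminar. Otherwise there are distinct edges $\{i,h\}$ and $\{h,j\}$, and the sessions $\{i\},\{i,h\},\{h,j\},\{j\}$ violate (H2). In both parts, conclude by Theorem 5.8. ∎

With private actions, then, undecidability begins as soon as one participant interleaves two binary sessions.

## 7. Related and Future Work

**Synthesis of products.** The closest work is [4], which treats isomorphism, and bisimilarity with deterministic implementations. Mukund [13] surveys the area, and Heljanko and Ştefănescu [8] study the complexity of the variants known to be decidable. Realisability up to bisimilarity has more recently been studied for team automata [2]. Abd Alrahman and Piterman [1] take a different route, allowing agents to reconfigure their communication. Our theorem concerns the original model with no restriction on nondeterminism. It does not concern Zielonka's automata [19], in which a joint transition may read the states of all its participants.

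**Equivalences relative to an environment.** We take from Kouzapas and Yoshida [10] the use of a global protocol as a witness that governs the observer. They show that, in their calculus, governance changes the equivalence only in the presence of interleaved sessions. Corollary 6.1(2) is an algorithmic counterpart of that observation. They do not consider synthesis. Bisimulation indexed by an environment goes back to Larsen [11].

**Distributed games and observation.** The contrast between hierarchical and incomparable information is familiar from Peterson and Reif [14], Pnueli and Rosner [15], and Finkbeiner and Schewe [5]. Our profiles are nested knowledge sets in that tradition. Undecidability is also known for finding a distributed behaviour inside a given language [16], and for language-based realisability of rendezvous protocols [12]. Yin [18] reduces the word problem to a decentralised decision problem with two binary local decisions, and our separating maps play a similar role.

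In games and decision problems of this kind, local decisions are outputs that the specification can mention. Here the entire observable behaviour is prescribed, and the only freedom lies in how nondeterminism is divided among the agents. The tests of Proposition 5.4 turn that freedom into local decisions. The second test uses the fact that a parity constraint on three bits is invisible on any two, as does the construction of Cai, Fürer and Immerman [3].

**Future work.** The bound in Theorem 4.4 is non-elementary, and we have not determined the complexity of the decidable cases, even for two agents. We also leave open the corresponding classification for weak bisimilarity, where components may have silent moves.

## Appendix A. Proofs for Sections 2–4

### A.1 Proof of Lemma 2.5

On the states of $S$, each $\sim_{k+1}$ refines $\sim_k$, and the sequence is constant once two consecutive terms agree. There are at most $n$ classes, so $\sim_{n-1}$ and $\sim_n$ agree on $S$.

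Relate a reachable state $p$ of $P$ to a state $s$ of $S$ when $p\sim_ns$. A move of either state is matched by the other, with targets $p'\sim_{n-1}s'$. By hypothesis, $p'\sim_ns''$ for some state $s''$ of $S$. Then $s''\sim_{n-1}s'$, hence $s''\sim_ns'$, and so $p'\sim_ns'$. The relation is therefore a bisimulation. ∎

### A.2 Proof of Proposition 3.3

**Part 1.** Let $K_i$ be the set of sessions containing agent $i$. Retain one agent for each maximal set $K_i$ and absorb the others.

Suppose the result is not laminar. Then there are sessions $e_1,e_2$ that intersect, and retained agents $i\in e_1\setminus e_2$ and $j\in e_2\setminus e_1$. If $e_2$ met every session in $K_i$, then (H1) would give an agent common to $K_i\cup\{e_2\}$, contradicting maximality. So some $d_1\in K_i$ is disjoint from $e_2$. Symmetrically, some $d_2\in K_j$ is disjoint from $e_1$. Since $i\in d_1\cap e_1$ and $j\in e_2\cap d_2$, this contradicts (H2).

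**Part 2.** Suppose (H1) fails. Take a minimal pairwise intersecting family $e_1,\dots,e_m$ with no common agent. Then $m\geq3$. By minimality, for each $j$ some agent $A_j$ belongs to all these sessions except $e_j$. Every other agent misses some $e_j$ and can be absorbed into $A_j$. The result is the $m$-simplex.

Suppose (H2) fails for $d_1,e_1,e_2,d_2$. Retain one agent from each of $d_1\cap e_1$, $e_1\cap e_2$ and $e_2\cap d_2$, and one from $d_1\cap d_2$ if this set is nonempty. Any agent belongs to at most one of $d_1,e_2$ and at most one of $e_1,d_2$. So the retained agents are distinct, and all others can be absorbed into them. The result is the path or the ring. ∎

### A.3 Proof of Lemma 4.2

Let $\Lambda_v$ be the union of the alphabets of the agents at or below $v$. By induction from the leaves, we construct a word $w_v$ over $\Lambda_v$ that projects to the word component of the history at $v$ and at every node below $v$. At a leaf with history $(u,s)$, take $u$.

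Let $v$ have children $v_1,\dots,v_r$. Each $w_{v_j}$ projects to $x_v$ on $\Sigma^v$. If a letter lies in two different sets $\Lambda_{v_j}$, its session meets two different children. By laminarity that session contains $v$, so the letter lies in $\Sigma^v$.

Cut each $w_{v_j}$ at its letters from $\Sigma^v$. Before, between and after the letters of $x_v$, insert the corresponding pieces of $w_{v_1},\dots,w_{v_r}$ in order. The resulting word $w_v$ projects to $w_{v_j}$ on each $\Lambda_{v_j}$, as required.

Apply Lemma 2.3(1) to the word obtained at the root. ∎

### A.4 Proof of Theorem 4.4

**Normalisation.** We define a map $\nu$ on the histories at each node, from the root downwards, such that

$$\pi(\nu x)=\pi(x),\qquad \rho(\nu x)=\nu(\rho x),\qquad \nu(\nu x)=\nu x.\tag{1}$$

At the root, fix one history for each profile that occurs, and let $\nu x$ be the one with profile $\pi(x)$.

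At another node, consider each history $y$ of the parent and each profile $f$ occurring in $\rho^{-1}(y)$. Fix a history $\mathrm{rep}(y,f)\in\rho^{-1}(y)$ with profile $f$, and set

$$\nu x=\mathrm{rep}\big(\nu(\rho x),\ \pi(x)\big).$$

This is defined: $\rho x$ and $\nu(\rho x)$ have the same profile, so the same profiles occur below them. The first two equations of (1) hold by construction. The third follows from them and from idempotence at the parent.

Call a history *normal* if $\nu$ fixes it. The number of normal histories at a node is at most the product of the numbers of profiles on the path from the root to that node. This has a computable bound.

**The new components.** The states of $T_i'$ are the normal histories at leaf $i$. The initial state is $\nu(\varepsilon,s_i^0)$, where $s_i^0$ is initial in $T_i$. The transitions are

$$(u,s)\xrightarrow{a}\nu(ua,s')\qquad\text{whenever } s\xrightarrow{a}s'\text{ in }T_i.$$

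**Claim 1.** *The state $(u,s)$ of $T_i'$ has the same $n$-type as the state $s$ of $T_i$.*

We show $(u,s)\sim_ks$ by induction on $k\le n$. The moves of the two states correspond, with targets $\nu(ua,s')=(u'',s'')$ and $s'$. By induction $(u'',s'')\sim_{k-1}s''$, and by (1) $s''\sim_ns'$. So the targets are related by $\sim_{k-1}$.

**Claim 2.** *Every reachable state of $\parallel_iT_i'$ is the tuple of leaves of a configuration of normal histories.*

By (1), applying $\nu$ at every node of a configuration gives a configuration. For the initial state, apply it to the configuration of empty words and initial states.

Now take a configuration of normal histories and an $a$-move from its leaves. Append $a$ at every internal node $v$ with $a\in\Sigma^v$. At each leaf in $\mathrm{loc}(a)$, replace $(u,s)$ by the pair $(ua,s')$ used in the move. The result is a configuration. Apply $\nu$ to it. The leaves outside $\mathrm{loc}(a)$ are already normal and do not change, so the new leaves are exactly the target of the move.

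**Conclusion.** By the two claims, Lemma 4.2 and Lemma 2.3(2), every reachable state of $\parallel_iT_i'$ has the $n$-type of a reachable state of $\parallel_iT_i$, and hence of a state of $S$. By Claim 1 and (1), the initial states also have the same $n$-type. Lemma 2.5 gives $\parallel_iT_i'\sim S$. ∎

## Appendix B. Proof of Proposition 5.4

For a set $U$ of letters, let $\langle U\rangle$ be the state that enables exactly the letters of $U$, each leading to a deadlock. For a family $\mathcal F$ of such sets, put $a.\mathcal F=\sum_{U\in\mathcal F}a.\langle U\rangle$. Define

$$\mathcal F\wedge\mathcal F'=\{U\cap U'\mid U\in\mathcal F,\ U'\in\mathcal F'\}.$$

When all letters involved are shared, $a.\mathcal F\parallel a.\mathcal F'\sim a.(\mathcal F\wedge\mathcal F')$.

### B.1 Simplices

**The test.** The alphabet $\Theta$ has letters $b_j^0,b_j^1$ in session $e_j$ for $3\le j\le m$, and letters $\mathsf{acc},\mathsf{rej}$ in session $e_m$. A word $b_3^{z_3}\cdots b_m^{z_m}$ is *even* or *odd* according to the parity of $\sum_jz_j$.

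The hub component $Z$ is neutral. Each $X_p^c$ reads one such word, deterministically except possibly at its last letter. After an even word it is in $\langle\{\mathsf{acc},\mathsf{rej}\}\rangle$. After an odd word:

- $X_1^1$ and $X_2^0$ may be in either $\langle\{\mathsf{acc}\}\rangle$ or $\langle\{\mathsf{rej}\}\rangle$;
- $X_1^0$ and $X_2^1$ are in $\langle\{\mathsf{acc},\mathsf{rej}\}\rangle$.

**(T1) and (T2).** Every letter involves both players. In each of $G(0,0)$ and $G(1,1)$ exactly one player chooses, so the two products are isomorphic.

**(T3).** Fix an odd word $\sigma$. Call agent $i$ *firm* if every state in $I_i\cdot(\sigma{\upharpoonright}\Theta_i)$ enables both $\mathsf{acc}$ and $\mathsf{rej}$. Set $\kappa_1=0$ exactly when player 1 is firm, and $\kappa_2=1$ exactly when player 2 is firm. Assume the hypothesis of (T3). We use Lemma 2.3 throughout.

Let $3\le j<m$. Changing $z_j$ turns $\sigma$ into an even word with the same projection for $A_j$. After an even word, every global state enables both final letters. Hence $A_j$ is firm. The hub is not in $e_m$. So after $\sigma$, a final letter is enabled exactly when both players enable it.

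*Case $\delta=1$.* Every global state after $\sigma$ enables both final letters. Both players are firm, and $\kappa_1\oplus\kappa_2=1$.

*Case $\delta=0$.* The global ready sets after $\sigma$ are exactly $\{\mathsf{acc}\}$ and $\{\mathsf{rej}\}$, so some player is not firm. By symmetry of the two letters, suppose it has a state that does not enable $\mathsf{acc}$. There is no deadlock after $\sigma$, so every state of the other player enables $\mathsf{rej}$. Since the ready set $\{\mathsf{acc}\}$ occurs, the first player also has a state that does not enable $\mathsf{rej}$. Hence every state of the other player also enables $\mathsf{acc}$. Exactly one player is firm, and $\kappa_1\oplus\kappa_2=0$. ∎

### B.2 The path and the ring

**Families of ready sets.** Let $D_i=\{(i,0),(i,1)\}$ for $i=1,2$, and let $D=D_1\cup D_2$. Take five *tags*, $\mathit{Tag}=\{t_z\mid z\in D\}\cup\{t_*\}$. Put $C_i=D_i\cup\mathit{Tag}$ and $C=C_1\cup C_2$.

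For $x\in\{0,1\}^2$, let $V_x=\{(1,x_1),(2,x_2)\}$. The hub uses the families

$$\mathcal Y_x=\{C\}\ \cup\ \{(D\setminus\{z\})\cup\{t_z\}\mid z\in D\}\ \cup\ \{V_x\cup\{t_*\}\}.$$

The six members of $\mathcal Y_x$ have different sets of tags. A player with bit $c$ uses the families

$$\mathcal X_1^c=\{C_1\},\qquad \mathcal X_2^c=\{C_2\},\qquad \mathcal X_3^c=\{U\subseteq D\mid |U|\ge3\}\cup\{V_y\mid y_1\oplus y_2=c\}.$$

The possible outcomes are, for $i=1,2$ and $b\in\{0,1\}$,

$$\mathcal O_i(b)=\{C_i\}\ \cup\ \{(D_i\setminus\{z\})\cup\{t_z\}\mid z\in D\}\ \cup\ \{\{(i,b),t_*\}\},$$

together with $\mathcal O_3(0)=2^D$ and $\mathcal O_3(1)=2^D\setminus\{\emptyset\}$. For each $i$ we have $\mathcal O_i(0)\neq\mathcal O_i(1)$. Finally, let $\lambda^c(x)=(x_1,\ x_2,\ x_1\oplus x_2\oplus c)$.

**Lemma B.1 (Outcomes).** $\mathcal X_i^c\wedge\mathcal Y_x=\mathcal O_i(\lambda_i^c(x))$ for $i=1,2,3$.

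*Proof.* For $i=1,2$ this is immediate. Let $i=3$. The members of $\mathcal Y_x$, intersected with $D$, are $V_x$ and all subsets of size at least three.

Every subset of $D$ of size at least two is an intersection of two subsets of size at least three. The two sets $V_y$ in $\mathcal X_3^c$ partition $D$, so every singleton is the intersection of one of them with a set of size three.

An empty intersection requires two complementary sets of size two. The complement of $V_x$ is $V_y$ with $y=(x_1\oplus1,x_2\oplus1)$. It lies in $\mathcal X_3^c$ exactly when $x_1\oplus x_2=c$. ∎

**Lemma B.2 (Rigidity).** Let $i\in\{1,2\}$, and let $\mathcal A,\mathcal B,\mathcal B'$ be families of subsets of $C$ with $\mathcal A\wedge\mathcal B=\mathcal O_i(0)$ and $\mathcal A\wedge\mathcal B'=\mathcal O_i(1)$. Then every member of $\mathcal A$ contains $C_i$.

*Proof.* Intersect all sets with $C_i$, which preserves both equations. We must then show $\mathcal A=\{C_i\}$.

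Both outcomes contain $C_i$, so $C_i$ belongs to $\mathcal B$ and $\mathcal B'$. Therefore $\mathcal A\subseteq\mathcal O_i(0)\cap\mathcal O_i(1)$. The only member of this intersection that contains $t_*$ is $C_i$.

The set $W=\{(i,0),t_*\}$ equals $U\cap U'$ for some $U\in\mathcal A$ and $U'\in\mathcal B$. Since $t_*\in U$, we have $U=C_i$, and so $W=U'\in\mathcal B$. Any other member of $\mathcal A$ would intersect $W$ in a set without tags. But every member of $\mathcal O_i(0)$ contains a tag. ∎

**The test.** For $p=1,2$, session $d_p$ has the letters $q_1^p,q_2^p,q_3^p$. Session $e_p$ has the letters $\mathsf{start}^p,\mathsf{ask}^p,\mathsf{go}^p$ and a copy of $C$. A family written after $\mathsf{go}^p$ refers to that copy. Define

$$\begin{aligned}
X_p^c&=\mathsf{start}^p.\sum_{i=1}^3 q_i^p.\,\mathsf{ask}^p.\,(\mathsf{go}^p.\mathcal X_i^c),\\
Z&=\mathsf{start}^1.\,\mathsf{start}^2.\,\mathsf{ask}^1.\sum_{x\in\{0,1\}^2}\mathsf{ask}^2.\,(\mathsf{go}^1.\mathcal Y_x+\mathsf{go}^2.\mathcal Y_x).
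\end{aligned}$$

**(T1).** Every letter involves a player, and $\mathsf{start}^p$ involves the hub.

**(T2).** Before $\mathsf{ask}^2$, the behaviour of $G(c,c')$ is deterministic and independent of $c$ and $c'$. When $\mathsf{ask}^2$ occurs, both players have selected their questions, say $i$ and $j$. By Lemma B.1, the successors are, up to bisimilarity, the states

$$\mathsf{go}^1.\mathcal O_i(a)+\mathsf{go}^2.\mathcal O_j(b),\qquad (a,b)\in\{(\lambda_i^c(x),\lambda_j^{c'}(x))\mid x\in\{0,1\}^2\}.$$

With $\delta=c\oplus c'$, this set of pairs is

$$J_{ij}^\delta=\begin{cases}\{0,1\}^2&\text{if } i\ne j,\\ \{(a,b)\mid a=b\}&\text{if } i=j\in\{1,2\},\\ \{(a,b)\mid a\oplus b=\delta\}&\text{if } i=j=3.\end{cases}$$

It depends on $c$ and $c'$ only through $\delta$. Hence $G(0,0)\sim G(1,1)$.

**(T3).** For a local state $s$, let $F_p(s)$ be the family of ready sets of its $\mathsf{go}^p$-successors, restricted to the $p$-th copy of $C$. Put

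$$I_{p,i}=I_p\cdot(\mathsf{start}^p\,q_i^p\,\mathsf{ask}^p),\qquad \mathcal A_{p,i}=\bigcup_{s\in I_{p,i}}F_p(s).$$

Set $\kappa_p=0$ if $\emptyset\in\mathcal A_{p,3}\wedge\mathcal Y_{00}$, and $\kappa_p=1$ otherwise. This depends only on $T_p$ and $I_p$.

Assume the hypothesis of (T3). Let $H$ be the set of hub states reached by $\mathsf{start}^1\mathsf{start}^2\mathsf{ask}^1\mathsf{ask}^2$ from the hub's given set of states. Apply Lemma 2.3 to the word

$$\mathsf{start}^1\,\mathsf{start}^2\,q_i^1\,q_j^2\,\mathsf{ask}^1\,\mathsf{ask}^2 .$$

It shows that $I_{1,i}$, $H$ and $I_{2,j}$ are nonempty. It also shows that for all $s\in I_{1,i}$, $h\in H$ and $s'\in I_{2,j}$ there is $(a,b)\in J_{ij}^\delta$ with

$$F_1(s)\wedge F_1(h)=\mathcal O_i(a),\qquad F_2(s')\wedge F_2(h)=\mathcal O_j(b),\tag{2}$$

and that every pair in $J_{ij}^\delta$ arises in this way. The fourth agent of the ring does not affect (2), since it takes part in neither $e_1$ nor $e_2$.

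*Step 1: the hub state determines the answers.* Take $j=i$ in (2). The bit $a$ does not depend on $s'$, the bit $b$ does not depend on $s$, and $a\oplus b$ is fixed. So both bits depend only on $i$ and $h$. Call them $a_{1,i}(h)$ and $a_{2,i}(h)$. Taking unions over the players' states gives

$$\mathcal A_{p,i}\wedge F_p(h)=\mathcal O_i(a_{p,i}(h)).\tag{3}$$

Moreover, $a_{1,i}(h)=a_{2,i}(h)$ for $i=1,2$, and $a_{1,3}(h)\oplus a_{2,3}(h)=\delta$. Since $J_{12}^\delta=\{0,1\}^2$, the pair $(a_{p,1}(h),a_{p,2}(h))$, which is the same for both $p$, takes all four values as $h$ ranges over $H$.

*Step 2: the first two answers determine the hub's offers.* By Step 1 and Lemma B.2, every member of $\mathcal A_{p,i}$ contains $C_i$, for $i=1,2$. Choose $h\in H$ whose first two answers are $(0,0)$. All members of $\mathcal O_i(0)$ are subsets of $C_i$, so (3) gives

$$\{U\cap C_i\mid U\in F_p(h)\}=\mathcal O_i(0)=\{U\cap C_i\mid U\in\mathcal Y_{00}\}\qquad(i=1,2).$$

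Thus each $U\in F_p(h)$ agrees with a member of $\mathcal Y_{00}$ on $C_1$ and with a member of $\mathcal Y_{00}$ on $C_2$. These two members have the same tags, so they are equal. Since $C=C_1\cup C_2$, we get $U\in\mathcal Y_{00}$. Conversely, each member of $\mathcal Y_{00}$ has the same tags as some $U\in F_p(h)$, and therefore equals it. Hence $F_1(h)=F_2(h)=\mathcal Y_{00}$.

*Step 3: comparing the third answers.* For this $h$, equation (3) reads $\mathcal A_{p,3}\wedge\mathcal Y_{00}=\mathcal O_3(a_{p,3}(h))$. So $\kappa_p=a_{p,3}(h)$, and Step 1 gives $\kappa_1\oplus\kappa_2=\delta$. ∎
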